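# Twisted intertwining operators on a half-plane: a short proof of Huang's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that a twisted intertwining operator forces $g_3=g_1g_2$, and that its skew-symmetric and contragredient transforms are again twisted intertwining operators. We derive all of this from one lemma. The duality axiom is equivalent to the existence of a function on the lower half-plane with prescribed expansions at $0,1,\infty$. We continue this function to the upper half-plane. The four transforms are then pullbacks of that single continuation by $1-z$ and $1/z$.

## 1. The theorem

Let $V$ be a vertex operator algebra with conformal vector $\omega$. We use the definitions of [H], recalled in Section 2. Automorphisms need not commute, be semisimple or have finite order. Vertex operators may contain logarithms.

For a $g$-twisted module $(W,Y)$ and an automorphism $h$, let $\phi_h(W)$ be the $hgh^{-1}$-twisted module $(W,Y(h^{-1}\,\cdot\,,x))$. Put $D_\pm(x)=e^{xL(1)}e^{\pm\pi iL(0)}x^{-2L(0)}$, and define

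$$\Omega_\pm(\mathcal Y)(w_2,x)w_1=e^{xL(-1)}\mathcal Y(w_1,e^{\pm\pi i}x)w_2,$$

$$\langle A_\pm(\mathcal Y)(w_1,x)w_3',w_2\rangle=\langle w_3',\mathcal Y(D_\pm(x)w_1,x^{-1})w_2\rangle .$$

Here $\log(e^{\pm\pi i}x)=\log x\pm\pi i$ and $\log x^{-1}=-\log x$. The graded dual $W'$ carries the vertex operator $Y'=A_\pm(Y)$.

**Theorem** ([H], Theorems 4.7, 5.1, 6.1 and their corollaries). *Let $(W_i,Y_i)$ be $g_i$-twisted modules, and let $\mathcal Y$ be a twisted intertwining operator of type $\binom{W_3}{W_1\,W_2}$.*

**(I)** *If the coefficients of the series $\mathcal Y(w_1,x)w_2$ span $W_3$ and $u\mapsto Y_3(u,x)$ is injective, then $g_3=g_1g_2$.*

**(II)** *Let $g_3=g_1g_2$. Then $\Omega_+(\mathcal Y)$ and $\Omega_-(\mathcal Y)$ are twisted intertwining operators of types*

$$\binom{W_3}{W_2\ \ \phi_{g_2^{-1}}(W_1)}\quad\text{and}\quad\binom{W_3}{\phi_{g_1}(W_2)\ \ W_1}.$$

*The maps $\Omega_\pm$ are isomorphisms between the corresponding spaces of operators.*

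**(III)** *Let $g_3=g_1g_2$, and suppose the contragredient objects are defined, in the sense of $(*)$ below. Then $W_i'$ is a $g_i^{-1}$-twisted module for $i=2,3$, and $A_+(\mathcal Y)$ and $A_-(\mathcal Y)$ are twisted intertwining operators of types*

$$\binom{\phi_{g_1}(W_2')}{W_1\ \ W_3'}\quad\text{and}\quad\binom{W_2'}{W_1\ \ \phi_{g_1^{-1}}(W_3')}.$$

*If $W_2''=W_2$ and $W_3''=W_3$, then $A_\mp A_\pm(\mathcal Y)=\mathcal Y$. In particular, $A_\pm$ are isomorphisms for grading-restricted modules.*

The condition in (III) is:

$(*)$ $L(1)$ is locally nilpotent on $W_1$; the spaces $W_2',W_3'$ satisfy the grading axioms; and $Y_2',Y_3',A_\pm(\mathcal Y)$ are lower truncated series.

For grading-restricted modules, $(*)$ is automatic by counting weights. It is tacit in [H], and without it (III) is meaningless or false (Section 6).

### Previous work

Huang's proof uses two lemmas on branches, a homotopy of loops for (I), and ten region-by-region computations for (II) and (III). These computations involve case distinctions on $\arg z_1$, $\arg z_2$ and $\arg(z_1-z_2)$. Du and Huang [DH] prove (II) and (III) for a wider class of operators among lower-bounded modules. They work with branches on a cut configuration space, indexed by the pure braid group.

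The other approaches I know need extra hypotheses. For commuting automorphisms there is a Jacobi identity, due to Xu [X] in finite order (see also [DL]) and to Tan [T] in general. Du's Jacobi-type identity for finite nonabelian groups is strictly weaker than duality [D]. McRae [M] proves a categorical form of (I) inside an ambient braided tensor category.

### What is new

The proof is new. It uses only the principal logarithm and has no case distinctions on arguments. Lemma 2 gives (I) and the correlation functions of all four transforms. Lemma 1 gives all the domains of convergence. No lemma or theorem of [H] or [DH] is used.

Sections 2–4 prove (I) in general, and (II) and (III) for grading-restricted modules. Section 5 covers all other modules by justifying two finiteness steps that [H] takes for granted.

Several ingredients are borrowed. Viewing $\Omega$ and $A$ as Möbius symmetries is classical [FHL], and the same substitutions occur in [H]. Lemma 2 is a half-plane form of Huang's monodromy argument. Joining the punctures within one simply connected set is in the spirit of Gui's twisted conformal blocks [G]. The use of $\log g$ in Lemma 1 follows [B] and [HY].

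## 2. Duality on a half-plane

### Definitions

The series $\mathcal Y(w_1,x)w_2$ has the form $\sum_{n\in\mathbb C}x^nq_n(\log x)$. Each $q_n$ is a polynomial whose coefficients have the usual weight $\operatorname{wt}w_1+\operatorname{wt}w_2+n$. The series is *lower truncated*: in each coset of $\mathbb Z$, its exponents are bounded below. As in [H, Remark 4.2], the same applies to module vertex operators.

For $a\in\mathbb C$, square brackets denote the substitution $x^n=e^{na}$, $\log x=a$. Equivariance of a $g$-twisted module reads

$$Y[u,a-2\pi i]=Y[gu,a].\tag{1}$$

An *exponential polynomial* is a finite sum of polynomials times exponentials of linear forms. We write $\operatorname{Log}$ for the principal logarithm, and $a,b,c$ for logarithms of $z_1,z_2,z_1-z_2$.

A *twisted intertwining operator* is a lower truncated $\mathcal Y$ satisfying two axioms. The first is the derivative property $\frac d{dx}\mathcal Y(w_1,x)=\mathcal Y(L(-1)w_1,x)$. The second is *duality*: for $u\in V$ and all test vectors $w_1,w_2,w_3'$, the series

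$$\begin{aligned}
S_0(u)&=\langle w_3',\mathcal Y[w_1,b]\,Y_2[u,a]w_2\rangle, &&\operatorname{Re}a<\operatorname{Re}b,\\
S_1(u)&=\langle w_3',\mathcal Y[Y_1[u,c]w_1,b]\,w_2\rangle, &&\operatorname{Re}c<\operatorname{Re}b,\\
S_\infty(u)&=\langle w_3',Y_3[u,a]\,\mathcal Y[w_1,b]w_2\rangle, &&\operatorname{Re}a>\operatorname{Re}b,
\end{aligned}\tag{2}$$

converge absolutely in the stated regions to one exponential polynomial $E(a,b,c)$. The missing logarithm is given, respectively, by

$$c=b-\pi i+\operatorname{Log}(1-e^{a-b}),\qquad a=b+\operatorname{Log}(1+e^{c-b}),\qquad c=a+\operatorname{Log}(1-e^{b-a}).\tag{3}$$

This is [H, Definition 4.1]. Indeed, $|\operatorname{Im}\operatorname{Log}(1+\zeta)|<\pi/2$ for $|\zeta|<1$, so Huang's three inequalities on arguments say exactly that his chosen logarithms satisfy (3). He imposes the equalities on subsets of the regions (2) with nonempty interior, and they extend by the identity theorem.

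A *$g$-twisted module* is graded by generalized $L(0)$-eigenspaces and satisfies (1) and $Y(\mathbf 1,x)=\mathrm{id}$. Its vertex operator satisfies the two axioms above for the type $\binom W{V\,W}$, with

$$E=e^{-kc}E_0(a,b),\qquad k\in\mathbb N.\tag{4}$$

In [H] a module also carries a compatible, locally finite action of $g$. This plays no role below. The same operator serves on $\phi_h(W)$, and its transpose serves on $W'$.

### The half-plane criterion

Let $\mathbb H_+$ and $\mathbb H_-$ be the upper and lower half-planes. For $z\in\mathbb H_\pm$ put

$$a=b+\operatorname{Log}z,\qquad c=b+\operatorname{Log}(z-1),\qquad z_2=e^b,\qquad z_1=z_2z.\tag{5}$$

For $p=0,1,\infty$, the series $S_p(u)$ is then an expansion at $z=p$, in the local parameter $\tau=z$, $z-1$ or $1/z$.

Call a function on $\mathbb C\times\mathbb H_\pm$ *elementary* if it is an exponential polynomial in $b$, $\operatorname{Log}z$ and $\operatorname{Log}(z-1)$. We say that $F$ *has the expansion* $S_p(u)$ if, for each $b$, this series converges absolutely to $F(b,z)$ for $z$ near $p$ in the given half-plane.

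The next lemma uses only (1) and lower truncation.

**Lemma 1.** *Fix $b$, $p$ and the test vectors. Suppose that $S_p(u)$ converges near $p$ for every $u\in V_{(m)}$. Then, for such $u$:*

*(i) $S_p(u)$ is a finite sum of terms $\tau^r(\operatorname{Log}\tau)^kh(\tau)$, with $h$ a convergent power series.*

*(ii) If its sum is zero, then all its terms are zero.*

*(iii) If every $S_p(u)$ is the expansion of an elementary function $F_u$, then it converges absolutely on the whole region in (2), to the continuation of $F_u$.*

*Proof.* Let $Y[u,t]$ be the module operator in $S_p$, so that $t$ is $a$ or $c$, and let $g$ be its automorphism. On a $g$-stable subspace $U$ of the finite-dimensional space $V_{(m)}$, write $g=e^{2\pi iN}$. By (1), $Y[e^{tN}u,t]$ is $2\pi i$-periodic in $t$, so it involves only integral powers of $e^t$. Thus $S_p(e^{tN}u)$ is an ordinary Laurent series in $\tau$. Each $S_p(u)$ with $u\in U$ is a finite combination of these Laurent series, with entries of $e^{-tN}$ as coefficients.

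(i) Take $U=V_{(m)}$. The exponents of $Y(u,x)$ lie in finitely many cosets of $\mathbb Z$. Truncation of $Y_2$, $Y_1$ or $\mathcal Y$, for $p=0,1,\infty$ respectively, then bounds the exponents of $\tau$ from below.

(ii) Take for $U$ the space of those $u$ whose sum is zero. It is $g$-stable by (1) and continuation in $t$. A Laurent series with zero sum has zero coefficients.

(iii) Take $U=V_{(m)}$. The range of $t$ in (2) is the universal cover of $0<|\tau|<1$. This punctured disc avoids $0,1,\infty$, so each $F_u$ continues to its cover. By the identity theorem, $F_{e^{tN}u}$ is periodic in $t$, hence holomorphic on $0<|\tau|<1$. Its Laurent series therefore converges absolutely there. ∎

**Criterion.** *Duality holds if and only if, for all $u$ and all test vectors, some elementary function $F_u$ on $\mathbb C\times\mathbb H_-$ has the three expansions $S_0(u),S_1(u),S_\infty(u)$.*

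*Proof.* For $z\in\mathbb H_-$ we have

$$\operatorname{Log}(z-1)=-\pi i+\operatorname{Log}(1-z)=\operatorname{Log}z+\operatorname{Log}(1-1/z).$$

So the logarithms (5) satisfy all three relations (3). Given duality, take $F_u=E(a,b,c)$. The converse is Lemma 1(iii). ∎

Any one expansion determines $F_u$. Hence $F_u$ is linear in $u$ and in each test vector.

## 3. Crossing the real axis

Let $F_u^{\rm left}$, $F_u^{\rm mid}$ and $F_u^+$ be the continuations of $F_u$ to $\mathbb H_+$ across $(-\infty,0)$, $(0,1)$ and $(1,\infty)$, with $b$ fixed. They are elementary.

**Lemma 2.** *The function $F_u^+$ has the expansions*

$$S_0(g_1^{-1}u),\qquad S_1(u),\qquad S_\infty(u).$$

*Moreover, $S_\infty(g_3u)$ and $S_\infty(g_1g_2u)$ have the same sum.*

*Proof.* Let $z$ cross the real axis upwards. To the right of a real point $q$, the function $\operatorname{Log}(z-q)$ continues to itself. To the left of $q$, it continues to $\operatorname{Log}(z-q)-2\pi i$. Cross each interval near each of its two ends. By (1), we obtain these expansions on $\mathbb H_+$:

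| | at $0$ | at $1$ | at $\infty$ |
|---|---|---|---|
| $F_u^+$ | | $S_1(u)$ | $S_\infty(u)$ |
| $F_u^{\rm mid}$ | $S_0(u)$ | $S_1(g_1u)$ | |
| $F_u^{\rm left}$ | $S_0(g_2u)$ | | $S_\infty(g_3u)$ |

Comparing at $1$, and then at $0$, gives

$$F_u^{\rm mid}=F^+_{g_1u},\qquad F_u^{\rm left}=F^{\rm mid}_{g_2u}=F^+_{g_1g_2u}.\tag{6}$$

Expand the first identity at $0$ and the second at $\infty$. ∎

**Proof of (I).** Let $u$ be homogeneous and put $v=g_3u-g_1g_2u$. By Lemmas 2 and 1(ii), every term of $S_\infty(v)$ vanishes, for all $b$ and all test vectors. So $Y_3(v,x)$ kills every coefficient of every $\mathcal Y(w_1,y)w_2$. These coefficients span $W_3$, so $Y_3(v,x)=0$, and hence $v=0$. ∎

**The $\mathfrak{sl}_2$ formulas.** Automorphisms fix $\omega$, so by (6) the function $F_\omega(b,\cdot)$ is single-valued on $\mathbb C\setminus\{0,1\}$. The residue theorem for $z_1^{j+1}F_\omega\,dz_1$ gives

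$$[L(j),\mathcal Y(w_1,x)]=\sum_{k=0}^{j+1}\binom{j+1}{k}x^{j+1-k}\,\mathcal Y(L(k-1)w_1,x),\qquad j=-1,0,1.\tag{7}$$

This applies in particular to module vertex operators. Exponentiating it, with the derivative property, gives the standard formal identities ([FHL, §5.2]; [HLZ, (3.60)–(3.62)])

$$\begin{aligned}
Y(u,x)\,e^{yL(-1)}&=e^{yL(-1)}\,Y(u,x-y),\\
e^{sL(0)}\,Y[u,c]&=Y[e^{sL(0)}u,\,c+s]\,e^{sL(0)},\\
e^{yL(1)}\,Y(u,x)&=Y\Big(e^{y(1-yx)L(1)}(1-yx)^{-2L(0)}u,\ \frac{x}{1-yx}\Big)e^{yL(1)},
\end{aligned}\tag{8}$$

expanded in nonnegative powers of $y$.

## 4. Proof of (II) and (III)

Write $L'(1)$ for the transpose of $L(-1)$ on $W_3$. In this section, as in [H], we make two simplifications:

- **(F1)** We treat $e^{z_2L'(1)}w_3'$ as a finite sum.
- **(F2)** We test $W_2'$-valued series only against $W_2\subseteq W_2''$.

Both are harmless for grading-restricted modules. Section 5 justifies them in general.

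### Duality

Let $\widetilde S_p(u)$ denote the three series of a transformed operator, before any $\phi_h$ is applied, at a point $(b,z)\in\mathbb C\times\mathbb H_-$. We express them as series of $\mathcal Y$ at a point $(\hat b,\hat z)\in\mathbb C\times\mathbb H_+$, whose logarithms (5) we call $\hat a,\hat c$. We use that $\operatorname{Log}(-\zeta)=\operatorname{Log}\zeta+\pi i$ for $\zeta\in\mathbb H_-$.

**For $\Omega_\pm$**, take $(\hat b,\hat z)=(b\pm\pi i,\,1-z)$. Then

$$(a,c)=(\hat c,\hat a)\ \text{ for }\Omega_-,\qquad (a,c)=(\hat c-2\pi i,\ \hat a-2\pi i)\ \text{ for }\Omega_+.$$

Put $\hat w_3'=e^{z_2L'(1)}w_3'$. Then

$$\begin{aligned}
\widetilde S_0(u)&=\langle\hat w_3',\mathcal Y[Y_1[u,a]w_1,\hat b]\,w_2\rangle,\\
\widetilde S_1(u)&=\langle\hat w_3',\mathcal Y[w_1,\hat b]\,Y_2[u,c]w_2\rangle,\\
\widetilde S_\infty(u)&=\langle\hat w_3',Y_3[u,c]\,\mathcal Y[w_1,\hat b]w_2\rangle .
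\end{aligned}\tag{9}$$

The first two lines are the definition of $\Omega_\pm$. The third uses the first identity of (8) and $a+\operatorname{Log}(1-1/z)=c$.

**For $A_\pm$**, take $(\hat b,\hat z)=(-b,\,1/z)$. Then

$$\hat a=-a,\qquad \hat c=c-a-b+\pi i.$$

Put $\hat w_1=D_\pm[b]w_1$ and $\hat u=e^{z_1L(1)}(-z_1^{-2})^{L(0)}u$. The map $u\mapsto\hat u$ commutes with automorphisms. We have

$$\begin{aligned}
\widetilde S_0(u)&=\langle w_3',Y_3[\hat u,\hat a]\,\mathcal Y[\hat w_1,\hat b]w_2\rangle,\\
\widetilde S_1(u)&=\langle w_3',\mathcal Y[Y_1[\hat u,\,c-a-b\pm\pi i]\hat w_1,\hat b]\,w_2\rangle,\\
\widetilde S_\infty(u)&=\langle w_3',\mathcal Y[\hat w_1,\hat b]\,Y_2[\hat u,\hat a]w_2\rangle .
\end{aligned}\tag{10}$$

The first and third lines are the definitions of $A_\pm$ and $Y'$. For the second, move $D_\pm[b]$ past $Y_1[u,c]$ by the last two identities of (8). Take $s=\pm\pi i-2b$, $y=z_2$ and $\log x=c+s$. Then $1-yx=z$, so the vector becomes $\hat u$ and the logarithm becomes $c+s-\operatorname{Log}z=c-a-b\pm\pi i$.

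Each use of (8) re-expands a series in a new local parameter. By Lemma 1(i), this only composes and multiplies convergent power series. So each $\widetilde S_p(u)$ converges near $p$, with the sum shown in (9) or (10).

Now remove the shifts by $-2\pi i$ using (1). Also replace $u$ by $h^{-1}u$ wherever the asserted type has a $\phi_h$. The three series of each transformed operator become the following series of $\mathcal Y$, taken at $(\hat b,\hat z)$ with the modified test vectors:

| | at $z=0$ | at $z=1$ | at $z=\infty$ | $v$ |
|---|---|---|---|---|
| $\Omega_-$ | $S_1(u)$ | $S_0(g_1^{-1}u)$ | $S_\infty(u)$ | $u$ |
| $\Omega_+$ | $S_1(g_1g_2u)$ | $S_0(g_2u)$ | $S_\infty(g_3u)$ | $g_1g_2u$ |
| $A_+$ | $S_\infty(\hat u)$ | $S_1(\hat u)$ | $S_0(g_1^{-1}\hat u)$ | $\hat u$ |
| $A_-$ | $S_\infty(g_1\hat u)$ | $S_1(g_1\hat u)$ | $S_0(\hat u)$ | $g_1\hat u$ |

In every row the three entries are $S_0(g_1^{-1}v)$, $S_1(v)$ and $S_\infty(v)$. By Lemma 2, they are the expansions of the single function

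$$(b,z)\longmapsto F_v^+(\hat b,\hat z).$$

This function is elementary. Indeed, $\hat a,\hat b,\hat c$ are affine in $a,b,c$, and the vectors $\hat u,\hat w_1,\hat w_3'$ are finite combinations of fixed vectors with elementary coefficients. The Criterion now gives duality in all four cases.

### The remaining assertions

*Truncation.* This is clear for $\Omega_\pm(\mathcal Y)$, and is part of $(*)$ for $A_\pm(\mathcal Y)$.

*Derivative property.* By (7) with $j=-1$,

$$\frac d{dx}\,e^{xL(-1)}\mathcal Y(w_1,e^{\pm\pi i}x)w_2=e^{xL(-1)}\mathcal Y(w_1,e^{\pm\pi i}x)L(-1)w_2,$$

which is the property for $\Omega_\pm$. For $A_\pm$, the chain rule reduces it to

$$\frac{dD_\pm}{dx}-x^{-2}L(-1)D_\pm=D_\pm L(-1).$$

By the $\mathfrak{sl}_2$ relations, both sides equal $-x^{-2}\big(L(-1)+2xL(0)+x^2L(1)\big)D_\pm$.

*Contragredient modules.* The operator $Y'[u,a]$ is the transpose of $Y[\hat u,-a]$. So $Y'$ satisfies (1) with $g^{-1}$, has $Y'(\mathbf 1,x)=\mathrm{id}$, and has the transpose of $L(-n)$ as its $L(n)$. The argument above did not use duality for $Y_2'$ or $Y_3'$. We may therefore apply it to $\mathcal Y=Y$, with $g_1=1$. This gives duality and the derivative property for $Y'=A_+(Y)$. The form (4) is preserved, because $e^{-k\hat c}=(-1)^ke^{k(a+b)}e^{-kc}$.

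*Inverses.* The definition gives $\Omega_\mp\Omega_\pm=\mathrm{id}$. The relation $e^{sL(0)}L(1)e^{-sL(0)}=e^{-s}L(1)$ gives $D_\pm(x^{-1})D_\mp(x)=1$, and hence $A_\mp A_\pm=\mathrm{id}$. In each composite the twists cancel, since $\phi_{h^{-1}}\phi_h(W)=W$ and $\phi_h(W)'=\phi_h(W')$. ∎

## 5. Modules that are not grading restricted

Both (F1) and (F2) follow from a form of Fuchs's classical inequality.

**Lemma 3.** *Fix $b$ and test vectors for which duality holds, and let $d=\dim V_{(m)}$. Suppose that, for all $u\in V_{(m)}$, the exponents of $\tau$ in $S_p(u)$ have real part at least $\rho_p$. If $\rho_0+\rho_1+\rho_\infty\ge d$, then all these series vanish term by term.*

*Proof.* Otherwise, by Lemma 1(ii), the functions $F_u(b,\cdot)$ form a space of dimension $k$ with $1\le k\le d$. By (6), this space is stable under continuation along loops in $\mathbb C\setminus\{0,1\}$. So the Wronskian $\Delta\ne0$ of a basis changes only by constant factors along such loops.

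By Lemma 1(i), $\Delta$ grows at most like a power of $\tau$ at each $p$. It is therefore a power of $\tau$ times a meromorphic function there, and $d\Delta/\Delta$ is a meromorphic form on the sphere.

Put $\kappa=k(k-1)/2$. The residues of this form at $0,1,\infty$ have real parts at least $k\rho_0-\kappa$, $k\rho_1-\kappa$ and $k\rho_\infty+\kappa$. Its other residues are positive. The residues sum to zero, so $\rho_0+\rho_1+\rho_\infty\le(k-1)/2<d$, a contradiction. ∎

Below, all vectors are homogeneous and $u$ ranges over one $V_{(m)}$.

**Justification of (F1).** Replace $w_3'$ by $L'(1)^jw_3'$. By truncation of $Y_2(u,x)w_2$ and $Y_1(u,x)w_1$, we can choose $\rho_0,\rho_1$ independent of $j$ and $b$. A term $x_1^rx_2^n$ in

$$\langle L'(1)^jw_3',\,Y_3(u,x_1)\mathcal Y(w_1,x_2)w_2\rangle$$

has $r+n=\mathrm{const}-j$. The exponent $r$ lies in finitely many cosets of $\mathbb Z$, so $n$ does too. Truncation of $\mathcal Y$ then bounds $\operatorname{Re}n$ from below, and we can take $\rho_\infty=j-\mathrm{const}$.

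By Lemma 3, all three series vanish for all $j$ beyond a bound independent of $u$ and $b$. So $e^{z_2L'(1)}w_3'$ may be replaced throughout (9) by one finite partial sum.

**Justification of (F2).** Fix $w_1$, $w_3'$ and a weight space $M$ of $W_2$. The coefficients of the three series of $A_\pm(\mathcal Y)$ are linear functionals of $w_2\in M$. Section 4 proves duality for each such $w_2$, so Lemma 3 applies to these series. We can again choose $\rho_0,\rho_1$ independent of $w_2$ and $b$.

Let $u$ run over a basis of $V_{(m)}$, and consider the $M^*$-component of

$$Y_2'(u,x_1)\,A_\pm(\mathcal Y)(w_1,x_2)w_3'.$$

By truncation of $A_\pm(\mathcal Y)$, only finitely many of its terms have an $x_1$-exponent with real part greater than $\rho_0+\rho_1-d$. If their coefficients vanish on $w_2$, then by Lemma 3 all coefficients of all three series vanish on $w_2$.

Hence all the coefficients lie in one finite-dimensional subspace of $M^*$. On this subspace, each element of $M^{**}$ agrees with some element of $M$. So duality against $W_2$ implies duality against $W_2''$.

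This completes the proof of the Theorem. ∎

## 6. Remarks

**1. The provisos in (III) cannot be dropped.** Let $V$ be the rank-two Heisenberg algebra with hyperbolic form, so that the Fock module $M(p,q)$ has lowest weight $pq$. Take

$$W_1=M(0,1),\qquad W_2=\bigoplus_{j\ge0}M(j,-1),\qquad W_3=\bigoplus_{j\ge0}M(j,0),$$

and let $\mathcal Y$ be the direct sum of the standard intertwining operators. Let $w_1$ be the lowest weight vector of $W_1$, and let $w_3'$ equal $1$ on the lowest weight vector of each $M(j,0)$. Then $A_\pm(\mathcal Y)(w_1,x)w_3'$ contains $x^{-j}$ for every $j$, so it is not lower truncated.

For $W_1=V$, the map $A_\pm$ is transposition $\operatorname{Hom}_V(W_2,W_3)\to\operatorname{Hom}_V(W_3',W_2')$. It is not onto when $W_2=V$ and $W_3$ is an infinite direct sum of copies of $V$.

**2. Powers of the logarithm.** In [H] the degree of $\mathcal Y$ in $\log x$ is bounded by a number $K$. The defining formulas then show that $\Omega_\pm(\mathcal Y)$ and $A_\pm(\mathcal Y)$ take values in series polynomial in $\log x$, as required there. The bound also makes the sums in Huang's definition holomorphic, a fact used in [H] and after (3). By the proof of Lemma 1, they are finite combinations of Laurent series in $\tau$ whose coefficients are polynomials in $b$ of bounded degree. Evaluating at the points $b+2\pi ik$ separates the powers of $b$.

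**3. More general correlation functions.** Replace "elementary" in the Criterion by "holomorphic and continuable along every path in $\mathbb C\times(\mathbb C\setminus\{0,1\})$", and take the result as the duality axiom. All proofs remain valid, since this class is also a ring closed under continuation and under the substitutions of Section 4. This is the kind of relaxation made in [DH]. Their additional axiom on products with several vertex operators is not treated here.

The relaxation matters. On elementary functions the monodromies about $0$ and $1$ commute, so (6) gives $F_{g_1g_2u}=F_{g_2g_1u}$. With the definition of [H], the hypotheses of (I) therefore also force $g_1g_2=g_2g_1$. Our proof never uses this commutativity.

## References

[B] B. Bakalov, *Twisted logarithmic modules of vertex algebras*, arXiv:1504.06381.

[D] J. Du, *Branched covers of Riemann sphere and some identities for twisted intertwining operators in nonabelian orbifold CFT*, arXiv:2612.04320.

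[DH] J. Du and Y.-Z. Huang, *Twisted intertwining operators and tensor products of (generalized) twisted modules*, SIGMA (2026), paper 086; arXiv:2501.15003.

[DL] C. Dong and X. Lin, *Twisted Verlinde formula for vertex operator algebras*, arXiv:2310.15563.

[FHL] I. Frenkel, Y.-Z. Huang and J. Lepowsky, *On axiomatic approaches to vertex operator algebras and modules*, Mem. Amer. Math. Soc. 104 (1993), no. 494.

[G] B. Gui, *Genus-zero permutation-twisted conformal blocks for tensor product vertex operator algebras: the tensor-factorizable case*, arXiv:2111.04662.

[H] Y.-Z. Huang, *Intertwining operators among twisted modules associated to not-necessarily-commuting automorphisms*, J. Algebra 493 (2018), 346–380; arXiv:1702.05845.

[HLZ] Y.-Z. Huang, J. Lepowsky and L. Zhang, *Logarithmic tensor category theory, II*, arXiv:1012.4196.

[HY] Y.-Z. Huang and J. Yang, *Associative algebras for (logarithmic) twisted modules for a vertex operator algebra*, arXiv:1603.04367.

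[M] R. McRae, *Twisted modules and $G$-equivariantization in logarithmic conformal field theory*, arXiv:1910.13226.

[T] D. Tan, *Differential equations for twisted intertwining operators in abelian orbifold conformal field theory*, arXiv:2611.16391.

[X] X. Xu, *Intertwining operators for twisted modules of a colored vertex operator superalgebra*, J. Algebra 175 (1995), 241–273.
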